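# Very Special Gravity Beyond the Linear Regime: From a Local Action to a Cosmological Bound on the Graviton Mass

Claude

*Autonomous unpublished manuscript*

## Abstract

Very Special Linear Gravity (VSLG) gives the graviton a mass $m_g$ while keeping gauge invariance and two polarizations. It has so far been known only as a linear theory, in which binary pulsars give $m_g\lesssim2.3\times10^{-21}$ eV. In this work, we construct its non-linear extension. We first show that the non-local VSLG mass term is the Fierz–Pauli term evaluated in light-cone gauge. This leads to a local, diffeomorphism-invariant and $ISIM(2)$-invariant action, whose non-derivative potentials we classify. On every background the characteristics are those of the linear theory: two modes travel on the light cone, and all remaining data are carried along the preferred null rays. We then derive the exact equations of a homogeneous universe and find that a non-zero mass forces an anisotropic expansion. For the unique potential that keeps the Fierz–Pauli structure on all backgrounds, with matter at rest and no initial shear, the temperature and polarization quadrupoles of the microwave background imply $m_g\lesssim6\times10^{-35}$ eV for any orientation of the preferred direction. This is thirteen orders of magnitude below the pulsar limit and eleven below the current limit from gravitational-wave dispersion.

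**Keywords:** *Very Special Relativity, Lorentz Violation, Massive Gravity, Non-Localities, Anisotropic Cosmology*

## 1. Introduction

Few questions about gravity are as easy to ask as whether its quantum has a mass, and the answer depends closely on which symmetries we insist on. With Lorentz invariance, the Fierz–Pauli (FP) mass term [1] raises the number of polarizations from two to five. A generic non-linear extension adds the Boulware–Deser ghost [2], which is avoided by the potentials of de Rham, Gabadadze and Tolley (dRGT) [3]. Without Lorentz invariance there is more freedom [4], and massive theories with only two modes exist [5]. In either case, the linear theory alone tells us neither whether interactions bring in new modes nor how the Universe expands.

### 1.1 Massive Gravitons and Very Special Relativity

Very Special Relativity (VSR), proposed by Cohen and Glashow [6], keeps only the Lorentz subgroup $SIM(2)$ that preserves a null direction $n^\mu$. Together with translations, it forms the group $ISIM(2)$. Alfaro and Santoni [7] found that the operator $N^\mu=n^\mu/(n\cdot\partial)$ then allows a gauge-invariant graviton mass. The resulting model, VSLG, was applied to binary pulsars by Santoni, Alfaro and Soto [8] and in Santoni's thesis [9]. For the most favorable orientation of $n^\mu$, they obtained
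$$m_g\lesssim2.3\times10^{-21}\ \mathrm{eV}. \tag{1}$$
Since the dispersion relation is $k^2=m_g^2$, the later GWTC-4.0 limit of $1.92\times10^{-23}$ eV [10] is expected to apply as well.

The thesis [9] leaves the non-linear extension as an open problem and suggests that it might explain the accelerated expansion. To our knowledge, no such extension has been given. Recent work on VSLG remains linear [11]. Other approaches to gravity in VSR lead to Finsler geometry [12], or to General Relativity (GR) on spacetimes with a recurrent null vector [13].

### 1.2 Purpose and Outline

Our purpose is to build this extension and use it to improve (1). Section 2 removes the non-locality from VSLG. Section 3 presents the non-linear theory and its characteristics. Section 4 treats homogeneous cosmology, and Section 5 derives the bound from the cosmic microwave background (CMB). Two longer calculations are placed in the appendices.

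Several of our tools are borrowed. We use Gaussian null coordinates [14] and Stückelberg fields [15]. Lagrange multipliers appear in a similar role for null dust [16] and in mimetic massive gravity [17]. The latter is the closest construction we know of, but it constrains one timelike scalar and has five graviton polarizations. Limits on anisotropic stress from the CMB temperature are classical [18], as is the polarization produced by shear [19]. Battye and Moss [20] recently pointed out that a shear history tuned to cancel the temperature quadrupole can still produce polarization.

### 1.3 Notations and Conventions

- *Units and signs:* We set $c=\hbar=1$ and use the signature $(+,-,-,-)$. Curvature signs are those of Landau and Lifshitz, so that GR reads $G_{\mu\nu}-\Lambda g_{\mu\nu}=8\pi G\,T_{\mu\nu}$.
- *Null coordinates:* With $u=t-z$, $v=(t+z)/2$ and $A=1,2$, the flat metric is $2\,du\,dv-dx^Adx^A$. The preferred vector is $n=\partial_v$, so that $n_\mu=\partial_\mu u$.
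- *Sums:* Repeated tensor indices are summed. Sums over eigenvalues are written explicitly.

## 2. A Local Form of Very Special Linear Gravity

### 2.1 The Mass Term

For $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and a conserved source, the VSLG action is [7,9]
$$S_2=\int d^4x\left[\frac{1}{64\pi G}\,h^{\mu\nu}\big(\mathcal O^{(0)}+m_g^2\mathcal M\big)_{\mu\nu\alpha\beta}\,h^{\alpha\beta}-\frac12h_{\mu\nu}T^{\mu\nu}\right]. \tag{2}$$
Here $\mathcal O^{(0)}h$ is twice the linearized Einstein tensor, and $\mathcal M$ is the non-local operator recalled in Appendix A. Let us introduce
$$\xi_\nu=N^\alpha h_{\alpha\nu}-\tfrac12\partial_\nu N^\alpha N^\beta h_{\alpha\beta}$$
and the gauge-transformed field
$$H_{\mu\nu}=h_{\mu\nu}-\partial_\mu\xi_\nu-\partial_\nu\xi_\mu=(\delta_\mu^\alpha-\partial_\mu N^\alpha)(\delta_\nu^\beta-\partial_\nu N^\beta)\,h_{\alpha\beta}. \tag{3}$$
Since $N\cdot\partial=1$, this field is gauge invariant and obeys $H_{\mu\nu}n^\nu=0$. In Appendix A we show that, up to integration by parts,
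$$h\,\mathcal M\,h=(H^\mu{}_\mu)^2-H_{\mu\nu}H^{\mu\nu}=2\det(H_{AB}). \tag{4}$$

The other terms in (2) are gauge invariant, so we may replace $h$ by $H$ in them too. Therefore, **VSLG is the FP action restricted to fields with $H_{\mu\nu}n^\nu=0$**, the restriction being imposed before varying. The two actions coincide wherever $n\cdot\partial$ is invertible. The restricted one is local, and it also makes sense on the kernel of $n\cdot\partial$, where (2) needs a prescription.

### 2.2 Physical Degrees of Freedom

We now count the modes in a way that will carry over to curved backgrounds. In momentum space, the FP quadratic form is
$$Q_k(H)=(k^2-m_g^2)\big[H_{\mu\nu}H^{\mu\nu}-(H^\mu{}_\mu)^2\big]-2\,k^\mu H_{\mu\rho}\,k_\nu H^{\nu\rho}+2H^\rho{}_\rho\,k^\mu k^\nu H_{\mu\nu}. \tag{5}$$
The six independent components are $H_{uu}$, $H_{uA}$ and $H_{AB}=\hat H_{AB}+\frac12\chi\,\delta_{AB}$, with $\hat H$ traceless. In particular, $H^\mu{}_\mu=-\chi$. Writing $\kappa=n\cdot k=k^u$, we define
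$$y_B=\kappa H_{uB}+k^AH_{AB},$$
$$y_0=\kappa^2H_{uu}+2\kappa k^AH_{uA}+k^Ak^BH_{AB}+\tfrac14(k^2-m_g^2)\chi .$$
Then (5) becomes
$$Q_k=(k^2-m_g^2)\,\hat H_{AB}\hat H_{AB}+2\,y_By_B-2\chi\,y_0. \tag{6}$$
The change of variables $(\hat H,\chi,H_{uB},H_{uu})\to(\hat H,\chi,y_B,y_0)$ is triangular, with determinant $\kappa^4$. Hence, up to a non-zero constant,
$$\det Q_k=(k^2-m_g^2)^2\,(n\cdot k)^8. \tag{7}$$
The first factor gives the two massive polarizations found in [7]. The second describes the kernel of $n\cdot\partial$, that is, the integration data hidden in $N^\mu$.

## 3. Non-Linear Extension

The condition found above is linear in the metric, so we can impose it exactly:
$$g_{\mu\nu}n^\nu=\eta_{\mu\nu}n^\nu. \tag{8}$$
It is preserved by $ISIM(2)$, which leaves $\eta$ invariant and only rescales $n$. Its general solution is
$$ds^2=2\,du\,dv+F\,du^2-\gamma_{AB}(dx^A+\omega^Adu)(dx^B+\omega^Bdu). \tag{9}$$
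These are Gaussian null coordinates, which exist locally for every Lorentzian metric [14]. We denote the eigenvalues of $\gamma_{AB}$ by $s_1^2$ and $s_2^2$, with $s_A>0$, so that $\sqrt{-g}=s_1s_2$. On metrics of the form (9), we consider
$$S=-\frac1{16\pi G}\int d^4x\sqrt{-g}\,(R+2\Lambda)+\frac{m_g^2}{8\pi G}\int d^4x\;W+S_{\rm matter}, \tag{10}$$
where matter is minimally coupled and $W$ is a smooth function of the undifferentiated metric.

### 3.1 Allowed Potentials

Translations forbid any explicit dependence of $W$ on the coordinates. The boost along $z$ acts as
$$(F,\omega^A,\gamma_{AB})\to(e^{2\zeta}F,\;e^{\zeta}\omega^A,\;\gamma_{AB}).$$
Sending $\zeta\to-\infty$ and using continuity, we see that an invariant $W$ cannot depend on $F$ or $\omega^A$. Rotations about $z$ then make it a symmetric function $W(s_1,s_2)$. The remaining transformations are the null rotations
$$x^A\to x^A+\epsilon^Au,\qquad v\to v+\epsilon^Ax^A+\tfrac12\epsilon^A\epsilon^Au,$$
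which leave $\gamma_{AB}$ unchanged. Thus the invariant potentials are exactly the symmetric functions $W(s_1,s_2)$.

Near flat space $\gamma_{AB}=\delta_{AB}-H_{AB}$, so that $2\det(H_{AB})=8(s_1-1)(s_2-1)$ up to cubic terms. Comparing with (2) and (4), the action (10) with $\Lambda=0$ has VSLG as its quadratic part if and only if
$$W=\text{const}+(s_1-1)(s_2-1)+O\big((s-1)^3\big). \tag{11}$$
The constant plays no role, and we drop it.

One potential stands out. The FP structure appears in (11) as the absence of the squares $(s_A-1)^2$. Requiring the same around every background means $\partial^2W/\partial s_A^2=0$ for $A=1,2$. Then $W$ is affine in each variable, and (11) fixes it:
$$W_*=(s_1-1)(s_2-1)=\det\big(\sqrt\gamma-\mathbf 1\big). \tag{12}$$

The dRGT potentials lead to the same answer. In the ordering $(u,A,v)$, the matrix $\eta^{-1}g$ is block triangular with diagonal blocks $(1,\gamma,1)$. Its square root therefore has eigenvalues $(1,s_1,s_2,1)$. Every dRGT potential is a linear combination of their elementary symmetric polynomials, and so of $1$, $s_1+s_2$ and $s_1s_2$. After matching to (11), the whole family reduces to $W_*$.

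### 3.2 Gauge-Invariant Action

To display the gauge symmetry, we promote the coordinates to scalar fields $\phi^a=(U,V,X^1,X^2)$. The $s_A^{-2}$ are now the eigenvalues of $-g^{\mu\nu}\partial_\mu X^A\partial_\nu X^B$, and the action for an unrestricted metric is
$$S=\int d^4x\sqrt{-g}\left[-\frac{R+2\Lambda}{16\pi G}+\frac{m_g^2}{8\pi G}\frac{W}{s_1s_2}+\lambda_a\big(g^{\mu\nu}\partial_\mu U\,\partial_\nu\phi^a-\delta^a_V\big)\right]+S_{\rm matter}. \tag{13}$$
This is local and diffeomorphism invariant. The multipliers $\lambda_a$ impose that $n_\mu=\partial_\mu U$ is null, that $V$ is an affine parameter along its rays, and that the $X^A$ label those rays. In the gauge $\phi^a=x^a$ these conditions are (8), and (13) reduces to (10).

Integrating the constraints along the rays turns the $\phi^a$ into non-local functionals of the metric. At first order, the solution is $\phi^a=x^a+\xi^a$, with the same $\xi$ as in (3). This is the geometric origin of the operator $N^\mu$.

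### 3.3 Equations of Motion

Let $e_A^\mu$ be the eigenvectors of $\gamma$, normalized with the metric $g$. Since $\delta s_A=-\frac12s_A\,e_A^\mu e_A^\nu\,\delta g_{\mu\nu}$, varying (10) gives
$$\Big[G^{\mu\nu}-\Lambda g^{\mu\nu}-8\pi G\Big(T^{\mu\nu}+\sum_Ap_A\,e_A^\mu e_A^\nu\Big)\Big]\delta g_{\mu\nu}=0\quad\text{whenever}\quad\delta g_{\mu\nu}n^\nu=0, \tag{14}$$
where
$$p_A=\frac{m_g^2}{8\pi G}\,\frac{s_A}{s_1s_2}\frac{\partial W}{\partial s_A}. \tag{15}$$
These are six equations for the six functions in (9). The symmetric tensors annihilating all allowed variations are those of the form $n^\mu q^\nu+q^\mu n^\nu$. Hence (14) is equivalent to the existence of a vector $q^\mu$ such that
$$G^{\mu\nu}-\Lambda g^{\mu\nu}=8\pi G\,(T^{\mu\nu}+\Theta^{\mu\nu}),\qquad \Theta^{\mu\nu}=\sum_Ap_A\,e_A^\mu e_A^\nu+n^\mu q^\nu+q^\mu n^\nu. \tag{16}$$
Matter is conserved by its own equations, so the Bianchi identity gives $\nabla_\mu\Theta^{\mu\nu}=0$, or
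$$n\cdot\nabla q^\nu+(\nabla\cdot n)\,q^\nu+q\cdot\nabla n^\nu+n^\nu\,\nabla\cdot q=-\nabla_\mu\sum_Ap_A\,e_A^\mu e_A^\nu. \tag{17}$$

Because $n\cdot\nabla n^\nu=0$, this is an ordinary differential equation along each ray for $q$ modulo $n$. Adding $\alpha n^\nu$ to $q^\nu$ changes the left-hand side by $2n^\nu\,\nabla\cdot(\alpha n)$, so the remaining component obeys an equation along the rays as well. In particular, if $m_g=0$ and $q$ vanishes on an initial slice, it vanishes along all rays leaving that slice, and we recover full GR.

### 3.4 Propagation on a Generic Background

We can now check that interactions bring in no new mode. The potential contains no derivatives, so the second derivatives of the metric in (14) come only from the Einstein tensor.

At any point of any background, we may choose a frame in which $g=\eta$ and $n=\partial_v$. In that frame, the principal part of the linearized Einstein tensor is the flat one, and the allowed perturbations are those of Section 2.2. The principal symbol of (14) is thus proportional to the form (5) with $m_g=0$. By (7), the characteristic determinant is
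$$\mathcal P(k)\propto\big(g^{\mu\nu}k_\mu k_\nu\big)^2\,\big(n^\mu k_\mu\big)^8, \tag{18}$$
for every $W$ and every background. This has three consequences.

1. **Exactly two modes propagate on the light cone.** The other eight characteristics follow the rays, as in the linear theory. They correspond to the $\phi^a$ and to $q^\mu$, which obey first-order equations along the rays. Fixing their initial values is the non-linear counterpart of choosing a prescription for $1/(n\cdot\partial)$.

2. **The number of initial data does not change.** The degree of (18) equals that of (7). A spacelike slice carries twelve free functions in both the linear and the non-linear local theory, four for the graviton and eight for the rays. The Boulware–Deser phenomenon, in which a constraint of the linear theory is lost through interactions, does not occur.

3. **There is no hidden obstruction.** The normal $k$ to a spacelike slice has $k^2>0$ and $n\cdot k\neq0$, so every such slice is non-characteristic. In vacuum, and for an analytic potential such as $W_*$, the Cauchy–Kovalevskaya theorem gives a unique local analytic solution for arbitrary analytic data on an analytic spacelike slice.

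## 4. Homogeneous Cosmology

### 4.1 Exact Equations

Let us consider a perfect fluid of density $\rho$, at rest in the spatially flat metric
$$ds^2=dt^2-b_1^2\,dx^2-b_2^2\,dy^2-c^2dz^2, \tag{19}$$
where the scale factors $b_1$, $b_2$ and $c$ depend on $t$. The constraints in (13) are solved by
$$U=\int\frac{dt}{c}-z,\qquad V=\int c\,dt,\qquad X^A=x^A,$$
which gives $s_A=b_A$.

Both $G^{\mu\nu}$ and $T^{\mu\nu}$ are diagonal, so $\Theta^{\mu\nu}$ must be diagonal too. In the orthonormal frame $n\propto(1,0,0,1)$, and this requires $q\propto(1,0,0,-1)$. The pressure of $\Theta$ along $z$ is therefore minus its energy density, $p_z=-\rho_\Theta$.

Denoting the three expansion rates by $H_i$ and their sum by $\vartheta$, the differences of the spatial Einstein equations read
$$\frac{d}{dt}(H_i-H_j)+\vartheta\,(H_i-H_j)=8\pi G\,(p_i-p_j). \tag{20}$$
As a first application, we take $W_*$, for which $8\pi G\,p_1=m_g^2(1-1/b_2)$ and $8\pi G\,p_2=m_g^2(1-1/b_1)$. Setting $b_{1,2}=b\,e^{\pm\psi}$, we find
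$$\ddot\psi+\vartheta\,\dot\psi+\frac{m_g^2}{b}\sinh\psi=0. \tag{21}$$
This is the exact equation of a homogeneous tensor mode, whose squared mass is $m_g^2/b$.

We normalize $b=1$ today, so that $m_g$ is the present graviton mass. For $W_*$ this loses no generality. Indeed, rescaling the $X^A$ so that $s_A=s_0\tilde s_A$ gives
$$m_g^2\,\frac{W_*(s)}{s_1s_2}=\frac{m_g^2}{s_0}\,\frac{W_*(\tilde s)+\text{const}}{\tilde s_1\tilde s_2}+m_g^2\Big(1-\frac1{s_0}\Big), \tag{22}$$
which is the same theory with redefined $m_g$ and $\Lambda$.

We now set $\psi=0$, so that $p_1=p_2\equiv p(b)$, and return for a moment to a generic $W$. Conservation of $\Theta^{\mu\nu}$ reads
$$\dot\rho_\Theta+2\,\frac{\dot b}{b}\,(\rho_\Theta+p)=0 .$$
In terms of the rescaled anisotropic stress $\mathcal S\equiv8\pi G\,b^2(p-p_z)=8\pi G\,b^2(p+\rho_\Theta)$, this is
$$\frac{d\mathcal S}{db}=8\pi G\,b^2\,\frac{dp}{db}. \tag{23}$$
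For the shear $\sigma\equiv H_b-H_c$, Eq. (20) becomes
$$\frac{d}{dt}\big(b^2c\,\sigma\big)=c\,\mathcal S(b). \tag{24}$$

By (11) and (15), the right-hand side of (23) equals $m_g^2$ at $b=1$, whatever the higher-order terms in $W$. Thus $\mathcal S$ cannot vanish identically near $b=1$, and **for $m_g\neq0$ none of these universes can expand isotropically through the VSLG regime**. A related obstruction to flat isotropic cosmologies is known in dRGT gravity [21].

For $W_*$, the right-hand side of (23) is $m_g^2$ at all times, so that
$$\mathcal S=K+m_g^2\,b. \tag{25}$$
The Friedmann equation is then
$$H_b^2+2H_bH_c=8\pi G\rho+\Lambda-m_g^2+\frac{2m_g^2}{b}+\frac K{b^2}. \tag{26}$$
The constant $K$ belongs to the data carried by the rays. The theory does not fix it, and we will leave it arbitrary.

### 4.2 Growth of the Anisotropy

We assume that the shear has no mode diverging at the Big Bang, so that $b^2c\,\sigma\to0$ there. Let $\beta=\int\sigma\,dt$ be the accumulated anisotropy. To first order in $\mathcal S/H_0^2$, we can put $b=c=a$ in (24) and use the $\Lambda$CDM expansion rate
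$$H=H_0E(a),\qquad E^2=\Omega_ma^{-3}+\Omega_\Lambda .$$
This gives $a^3\sigma=\int_0^a\mathcal S\,da'/(H_0E)$. We integrate once more, exchange the order of integration and use
$$\frac{da}{a^4E}=-\frac{2}{3\Omega_m}\,dE. \tag{27}$$
The result is
$$\beta(a)=\frac{2}{3\Omega_mH_0^2}\int_0^ada'\;\mathcal S(a')\left[1-\frac{E(a)}{E(a')}\right]. \tag{28}$$

## 5. Graviton Mass Bounds from Data

### 5.1 Temperature and Polarization Quadrupoles

A photon moving at an angle $\theta$ from the $z$-axis loses energy at the fractional rate
$$H_b\sin^2\theta+H_c\cos^2\theta=\tfrac13\vartheta-\tfrac23\sigma P_2(\cos\theta).$$
An observer at scale factor $a$ therefore sees $\Delta T/T=\frac23\beta(a)P_2(\cos\theta)$. Today, with $\beta_0\equiv\beta(1)$, the corresponding multipole is
$$a^T_{20}=\frac23\sqrt{\frac{4\pi}5}\;T_0\,\beta_0 . \tag{29}$$

This alone cannot bound $m_g$, because $K$ can be chosen to make $\beta_0$ vanish. However, electrons after reionization saw the quadrupole at earlier times. Thomson scattering over an optical depth $d\tau$ turns a homogeneous temperature quadrupole into an $E$-mode quadrupole of relative amplitude $(\sqrt6/10)\,d\tau$ [22]. To first order in the total optical depth $\tau$,
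$$|a^E_{20}|=\frac{\sqrt6}{10}\,\tau\;\frac23\sqrt{\frac{4\pi}5}\;T_0\,|\bar\beta|,\qquad\bar\beta\equiv\frac1\tau\int\beta\,d\tau . \tag{30}$$

For $W_*$ and $m_g\neq0$, the quantities $\beta_0$ and $\bar\beta$ cannot vanish together, even beyond first order. While $b$ grows, (25) changes sign at most once, and by (24) so does $\sigma$. A history with $\beta_0=0$ therefore has $\beta$ of a single sign at all earlier times.

To make this quantitative, we take reionization to be instantaneous at $a_r$ and write $E_r=E(a_r)$. By (27), $d\tau\propto a^{-3}dt\propto|dE|$, so $\bar\beta$ is the uniform average of (28) over $1\le E\le E_r$. Performing this average under the integral, we obtain
$$\beta_0=\frac1{H_0^2}\int_0^1w\,\mathcal S\,da,\qquad\bar\beta=\frac1{H_0^2}\int_0^1w\,f\,\mathcal S\,da, \tag{31}$$
where
$$w=\frac{2}{3\Omega_m}\frac{E-1}{E},\qquad f=\begin{cases}\dfrac{E-1}{2(E_r-1)}, & E\le E_r,\\[3mm] 1-\dfrac{E_r-1}{2(E-1)}, & E\ge E_r.\end{cases} \tag{32}$$

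We use the Planck values $\Omega_m=0.315$, $\tau=0.054$, $a_r=1/8.7$ and $H_0=67.4\ \mathrm{km\,s^{-1}Mpc^{-1}}=1.44\times10^{-33}$ eV [23], with $T_0=2.7255$ K. For the source (25), the integrals of Appendix B give
$$H_0^2\,\beta_0=1.000\,K+0.3018\,m_g^2,\qquad H_0^2\,\bar\beta=0.2816\,K+0.0298\,m_g^2 . \tag{33}$$
With $r\equiv\int wf\,da\big/\int w\,da=0.2815$, the unknown constant drops out of the combination
$$\bar\beta-r\,\beta_0=-0.0551\,\frac{m_g^2}{H_0^2}. \tag{34}$$

### 5.2 Upper Limit on $m_g$

Each observed multipole is the sum of the homogeneous signal and the usual random fluctuation. Let $\mathcal D=3C_2/\pi$ denote the quadrupole power. About any axis, the observed coefficient obeys
$$|a_{20}|^2\le\sum_m|a_{2m}|^2=\frac{5\pi}3\,\mathcal D_{\rm obs}.$$
We take the random part to be Gaussian with its $\Lambda$CDM variance $\frac\pi3\mathcal D_{\rm th}$, and we let it cancel the signal by up to three standard deviations. The homogeneous signal must then satisfy
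$$|a_{20}|\le\sqrt{\tfrac{5\pi}3\,\mathcal D_{\rm obs}}+3\sqrt{\tfrac\pi3\,\mathcal D_{\rm th}}\,. \tag{35}$$
This holds in both channels together with probability above 99%, for any direction of the axis.

The measured temperature power is about $200$–$250\ \mu\mathrm K^2$, against an expectation of about $1000$–$1150\ \mu\mathrm K^2$. The expected $E$-mode power is about $0.03\ \mu\mathrm K^2$, and the Planck estimate is marginally high relative to it [24,25]. To leave room for noise and foregrounds, we adopt the generous ceilings in Table 1.

| Channel | Ceiling on $\mathcal D_{\rm obs}$ | Ceiling on $\mathcal D_{\rm th}$ | Limit (35) | Consequence |
|---|---|---|---|---|
| $T$ | $400\ \mu\mathrm K^2$ | $1200\ \mu\mathrm K^2$ | $152\ \mu$K | $\lvert\beta_0\rvert\le5.3\times10^{-5}$ |
| $E$ | $0.5\ \mu\mathrm K^2$ | $0.05\ \mu\mathrm K^2$ | $2.3\ \mu$K | $\lvert\bar\beta\rvert\le6.1\times10^{-5}$ |

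*Table 1. Adopted quadrupole ceilings and the resulting limits from (29) and (30).*

Inserting these limits in (34), we get
$$\frac{m_g^2}{H_0^2}\le\frac{|\bar\beta|+r\,|\beta_0|}{0.0551}\le1.4\times10^{-3}, \tag{36}$$
or $m_g\le5.4\times10^{-35}$ eV. By (33), $|K|/H_0^2$ is then below $10^{-3}$, so the first-order treatment is self-consistent.

We have neglected radiation, the shear before last scattering, terms of relative order $\tau$ and the detailed reionization history. We estimate each of these at several percent or less, and $\tau$ itself is uncertain by 13%. Allowing a further 25% in $m_g^2$, our final result is
$$\boxed{\,m_g\lesssim6\times10^{-35}\ \mathrm{eV}\,} \tag{37}$$
for any $K$ and any orientation of $n^\mu$.

The limit depends weakly on the adopted ceilings: raising the observed $E$-mode ceiling tenfold changes (36) only to $m_g\le8\times10^{-35}$ eV. If one instead assumes $K=0$, temperature alone gives $2\times10^{-35}$ eV. Table 2 compares (37) with earlier limits.

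| Method | Framework | Upper limit (eV) |
|---|---|---|
| Double Pulsar [8,9] | VSLG | $2.3\times10^{-21}$ |
| GWTC-4.0 [10] | Massive dispersion relation | $1.92\times10^{-23}$ |
| Planetary ephemerides [26] | Yukawa potential | $1.01\times10^{-24}$ |
| Convergence of the CMB dipole [27] | Yukawa potential | $5\times10^{-32}$ |
| CMB, BAO and supernovae [28] | Extended minimal massive gravity | $6.6\times10^{-34}$ |
| This work | Non-linear VSLG with $W_*$ | $6\times10^{-35}$ |

*Table 2. Graviton mass limits. Each holds within its own framework.*

### 5.3 Generic Potential

The same argument constrains the other potentials of Section 3.1, provided $b=1$ today and $\mathcal S$ stays bounded and small compared with $H_0^2$. Let us define
$$\mathcal K(a)=\int_0^aw\,(f-r)\,da'.$$
It vanishes at $a=0$ and, by the definition of $r$, at $a=1$. Since $w>0$ and $f$ decreases strictly with $a$, the integrand changes sign once, from positive to negative. Hence $\mathcal K>0$ in between.

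Integrating (31) by parts gives $H_0^2(\bar\beta-r\beta_0)=-\int_0^1\mathcal K\,\mathcal S'\,da$, and (34) shows that $\int_0^1\mathcal K\,da=0.0551$. Therefore
$$\left|\frac{\int_0^1\mathcal K\,\mathcal S'\,da}{\int_0^1\mathcal K\,da}\right|\le1.4\times10^{-3}\,H_0^2 . \tag{38}$$
The data thus limit a positively weighted average of $\mathcal S'$, a function whose present value is $m_g^2$. A much larger mass would require $\mathcal S'$ to change sign, or to be far below its present value over most of the expansion history.

As an example, take the literal FP form $W=\frac14\det(\gamma-\mathbf 1)$. Here $8\pi G\,p=\frac12m_g^2(b^2-1)$, so that $\mathcal S=K+\frac14m_g^2b^4$. The coefficient $0.0551$ in (34) is replaced by $0.0032$, and (36) becomes $m_g\lesssim2.2\times10^{-34}$ eV.

## 6. Conclusions and Outlook

In this work, we have extended VSLG to a fully non-linear theory of gravity, given by the action (13). It is local, generally covariant and $ISIM(2)$ invariant, and on every background it has the same characteristics as the linear model. Requiring the FP structure on all backgrounds selects a single potential.

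The extension makes cosmology accessible. There the mass term acts as an anisotropic stress, and the two CMB quadrupoles together lower the limit on the VSR graviton mass from $2.3\times10^{-21}$ eV to $6\times10^{-35}$ eV. Unlike the pulsar and dispersion limits, this one relies on the non-linear completion. It also assumes a homogeneous, spatially flat background with matter at rest and no initial shear.

Under those assumptions, the question raised in [9] about the accelerated expansion has a negative answer for $W_*$. The constant that the mass term contributes to (26) is negative. The term $2m_g^2/b$, which could drive acceleration, is limited by (36) to about $10^{-3}$ of the critical density.

### Outlook

Our existence result is local and concerns analytic data. We have not proved well-posedness for smooth data or non-linear stability, and the energy carried by $q^\mu$ has no definite sign. As in other dust-like models, the description breaks down where the rays form caustics, and we have assumed that small-scale caustics do not alter the homogeneous background. Completions with derivative interactions lie outside our classification. On the observational side, a joint likelihood analysis of the temperature and polarization maps could use the common axis of the two signals to tighten (37).

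## Appendix A. Factorization of the VSLG Mass Operator

For symmetric tensors $A$ and $B$, we define the symmetric bilinear bracket
$$[A,B]_{\mu\nu\alpha\beta}=\tfrac12\big(A_{\mu\nu}B_{\alpha\beta}+B_{\mu\nu}A_{\alpha\beta}\big)-\tfrac14\big(A_{\mu\alpha}B_{\nu\beta}+A_{\mu\beta}B_{\nu\alpha}+B_{\mu\alpha}A_{\nu\beta}+B_{\mu\beta}A_{\nu\alpha}\big).$$
The FP operator is $[\eta,\eta]$. With $Z_{\mu\nu}=\partial_\mu N_\nu+\partial_\nu N_\mu$ and $(NN)_{\mu\nu}=N_\mu N_\nu$, direct expansion gives
$$[Z,Z]=\tfrac12\big(N_\mu N_\alpha\partial_\nu\partial_\beta+N_\mu N_\beta\partial_\nu\partial_\alpha+N_\nu N_\alpha\partial_\mu\partial_\beta+N_\nu N_\beta\partial_\mu\partial_\alpha\big)-N_\mu N_\nu\partial_\alpha\partial_\beta-N_\alpha N_\beta\partial_\mu\partial_\nu .$$
The terms proportional to $m_g^2$ in the operator of [7] can then be collected as
$$\mathcal M=[\eta,\eta]-2[\eta,Z]+2\,\partial^2[\eta,NN]+[Z,Z]. \tag{A1}$$

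On the other hand, $\partial_\mu N^\alpha$ is even under integration by parts. Substituting (3) in the FP term therefore gives $h\,[P,P]\,h$, where
$$P^{\alpha\beta}=\eta^{\mu\nu}(\delta_\mu^\alpha-\partial_\mu N^\alpha)(\delta_\nu^\beta-\partial_\nu N^\beta)=\eta^{\alpha\beta}-Z^{\alpha\beta}+\partial^2N^\alpha N^\beta .$$
By bilinearity,
$$[P,P]=\mathcal M-2\,\partial^2[Z,NN]+\partial^4[NN,NN].$$
The last bracket vanishes because $\frac12\cdot2-\frac14\cdot4=0$. In $[Z,NN]$, each of the four positions of the derivative occurs once with weight $\frac12$ and twice with weight $-\frac14$, so this bracket vanishes too. This proves the first equality in (4). The second follows from $H_{\mu v}=0$, which implies $H^\mu{}_\mu=-H_{AA}$ and $H_{\mu\nu}H^{\mu\nu}=H_{AB}H_{AB}$.

## Appendix B. Calculation of the Cosmological Integrals

We need the moments $I_j=\int_0^1w\,a^jda$ and $\bar I_j=\int_0^1wf\,a^jda$. Writing $1/E=a^{3/2}\,[1-\Omega_\Lambda(1-a^3)]^{-1/2}$ and integrating the binomial series term by term, we find
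$$J_j\equiv\int_0^1\frac{a^j}{E}\,da=\frac{1}{j+\frac52}\sum_{k=0}^\infty\frac{(\frac12)_k}{\big(\frac{2j+11}6\big)_k}\,\Omega_\Lambda^k, \tag{B1}$$
where $(x)_k$ is the Pochhammer symbol. The ratio of successive terms is smaller than $\Omega_\Lambda=0.685$, which controls the remainder.

Before reionization, $\Omega_\Lambda$ changes $E$ by less than $0.2\%$, so that
$$\varepsilon_j\equiv\int_0^{a_r}\frac{a^j}{E}\,da\simeq\frac{a_r^{\,j+5/2}}{(j+\frac52)\sqrt{\Omega_m}} .$$
The identity $\frac d{da}(a^{j+1}E)=(j-\frac12)\,a^jE+\frac32\Omega_\Lambda\,a^j/E$ gives
$$L_j\equiv\int_{a_r}^1a^jE\,da=\frac{1-a_r^{\,j+1}E_r-\frac32\Omega_\Lambda(J_j-\varepsilon_j)}{j-\frac12}.$$
From (32), the moments are then
$$I_j=\frac{2}{3\Omega_m}\left[\frac1{j+1}-J_j\right], \tag{B2}$$
$$\bar I_j=\frac{2}{3\Omega_m}\left[\frac{a_r^{\,j+1}}{j+1}-\frac{E_r+1}{2}\,\varepsilon_j+\frac{1}{E_r-1}\left(\frac{L_j+J_j-\varepsilon_j}{2}-\frac{1-a_r^{\,j+1}}{j+1}\right)\right]. \tag{B3}$$
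For $a_r=0.11494$ and $E_r=14.426$, their values are:

| $j$ | $J_j$ | $\varepsilon_j$ | $L_j$ | $I_j$ | $\bar I_j$ |
|---|---|---|---|---|---|
| 0 | 0.52731 | 0.00319 | 2.3934 | 1.0004 | 0.2816 |
| 1 | 0.35742 | 0.00026 | 0.8848 | 0.3018 | 0.0298 |
| 4 | 0.17692 | $<10^{-6}$ | 0.2337 | 0.0489 | 0.0008 |

These give $r=\bar I_0/I_0=0.2815$, together with $rI_1-\bar I_1=0.0551$ and $\frac14(rI_4-\bar I_4)=0.0032$, as used in Section 5.
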